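\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\vol}{vol}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\let\epsilon\varepsilon
\let\phi\varphi

\begin{document}
\title[A short proof of the Minkowski equality]{A short proof of the Minkowski equality of big divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cutkosky's criterion for equality in the Minkowski inequality for big divisors on a projective variety over any field, by comparing widths of Okounkov bodies. The method also gives the Diskant inequality for big divisors in every characteristic.
\end{abstract}

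\maketitle

\section{Introduction}

Let $X$ be a projective variety of dimension $d\ge 1$ over a field $k$, and let $D$ be a big $\RR$-Cartier divisor on $X$. Denote by $\cN(D)$ the set of nef classes $N$, on all birational models of $X$, such that $D-N$ is pseudo effective. This set determines the volume of $D$, since by Fujita approximation
$$
\vol(D)=\sup\{(N^d)\mid N\in\cN(D)\}.
$$
It also determines the positive product $\langle D\rangle$. This is the least upper bound of $\cN(D)$ in the space $L^{d-1}(\cX)$ of $(d-1)$-linear forms on the divisor classes of all models. Section \ref{SecPrel} recalls these notions.

Our purpose is to give a simple proof of the following theorem of Cutkosky \cite[Theorem 1.1]{C3}.

\begin{Theorem}\label{Main}
Let $D_1$ and $D_2$ be big $\RR$-Cartier divisors on a projective variety $X$ of dimension $d$ over an arbitrary field. Then
\begin{equation}\label{eqMink}
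\vol(D_1+D_2)^{\frac1d}\ge \vol(D_1)^{\frac1d}+\vol(D_2)^{\frac1d},
\end{equation}
and the two sides are equal exactly when $\langle D_1\rangle$ and $\langle D_2\rangle$ are proportional in $L^{d-1}(\cX)$.
\end{Theorem}

For nef and big divisors, the question goes back to Teissier \cite{T}. It was settled by Boucksom, Favre and Jonsson \cite{BFJ} in characteristic zero and by Cutkosky \cite{C1} over any field; Fu and Xiao \cite{FX} treat K\"ahler manifolds. Lehmann and Xiao \cite[Theorem 1.6]{LX} treat big divisors on smooth complex varieties, and \cite{C3} extends their argument to the general case. That argument rests on the differentiability of the volume, the Diskant inequality for nef divisors, $\sigma$-decompositions, the results of \cite{FKL} on divisors of equal volume and augmented base loci, and resolutions or alterations.

We use none of these. Apart from the basic properties of volumes and positive products, the inputs are Fujita approximation, Bertini's theorem, the construction of Okounkov bodies, and the classical Brunn--Minkowski theorem with its equality case. The plan is to show that both conditions of Theorem \ref{Main} are equivalent to
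\begin{equation}\label{eqN}
\cN(D_1)=\lambda\,\cN(D_2)\quad\mbox{for some }\lambda>0.
\end{equation}
Equality in (\ref{eqMink}) makes the Okounkov bodies of $D_1$ and $D_2$ homothetic. When the flag begins with a very ample divisor $H$, the width of the body of $D$ in the first coordinate is the largest $t$ such that $tH\in\cN(D)$. Widths are unchanged by translation, so letting $H$ vary gives (\ref{eqN}). The way back from (\ref{eqN}) to equality in (\ref{eqMink}) is a few lines based on the openness of the ample cone (Lemma \ref{LemSum}).

Deducing the inequality (\ref{eqMink}) from the Brunn--Minkowski theorem is Okounkov's idea \cite{O}, developed in \cite{LM} and \cite{KK}. Ben Yaacov and Hrushovski \cite{BH} ask when two divisors have the same Okounkov bodies up to translation, and suggest deducing the equality case from the answer. We carry out this suggestion; see Remark \ref{RemBH}. Jow \cite{J} showed that the bodies themselves determine the numerical class. The width formula is contained in the description of slices in \cite[Theorem 4.26]{LM}, and Wilms \cite{W} uses it to restrict when Okounkov bodies can be additive. Cutkosky compares the first coordinates of two nested Okounkov bodies in \cite[Proposition 3.1]{C3}, and applies the equality case of the Brunn--Minkowski theorem to multiplicities of filtrations in \cite{C2}.

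The same proof has two further consequences. Put
$$
s_i=\langle D_1^i\cdot D_2^{d-i}\rangle\qquad(0\le i\le d).
$$

\begin{Theorem}[Minkowski equalities]\label{Equalities}
In the situation of Theorem \ref{Main}, with $d\ge2$, each of the following conditions implies all the others.
\begin{enumerate}
\item[1)] $s_i^2=s_{i-1}s_{i+1}$ for $0<i<d$.
\item[2)] $s_is_{d-i}=s_0s_d$ for $0<i<d$.
\item[3)] $s_i^d=s_0^{d-i}s_d^i$ for $0\le i\le d$.
\item[4)] $s_{d-1}^d=s_0s_d^{d-1}$.
\item[5)] Equality holds in (\ref{eqMink}).
\item[6)] $\langle D_1\rangle$ and $\langle D_2\rangle$ are proportional.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[Diskant inequality]\label{Diskant}
In the situation of Theorem \ref{Main}, with $d\ge 2$, let $s$ be the largest real number such that $\langle D_1\rangle\ge s\langle D_2\rangle$. Then
$$
s_{d-1}^{\frac d{d-1}}-s_d\,s_0^{\frac1{d-1}}\ge\Big(s_{d-1}^{\frac1{d-1}}-s\,s_0^{\frac1{d-1}}\Big)^d.
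$$
\end{Theorem}

In characteristic zero these are \cite[Theorems 1.3 and 1.4]{C3}, where the proofs use resolution of singularities; see also Dang and Favre \cite[Theorem 3.6]{DF}. Over any field, the nef case is in \cite{C1}, and a Diskant inequality for movable divisors is in \cite[Section 5]{C3}.

Theorem \ref{Main} is proved in Sections \ref{SecWidth} and \ref{SecMink}. Theorems \ref{Equalities} and \ref{Diskant} are deduced afterwards, in Section \ref{SecFurther}.

\section{Preliminaries}\label{SecPrel}

Varieties are integral. They need not be normal or geometrically integral.

\subsection{Divisor classes}
Let $I(X)$ be the directed set of projective varieties $Y$ with a birational morphism to $X$; we call them models. Let $N^1(Y)$ be the space of $\RR$-Cartier divisors modulo numerical equivalence, and $N^1(\cX)=\varinjlim N^1(Y)$. Thus a class is identified with its pullbacks.

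We use the following standard facts (\cite[Sections 1.4 and 2.2]{L}, and \cite[Sections 2 and 3]{C1} over any field). In $N^1(Y)$, the ample cone is the interior of the nef cone and the big cone is the interior of the pseudo effective cone. The volume is continuous, homogeneous of degree $d$ and birationally invariant. It is positive exactly on big classes, and equals $(N^d)$ on a nef class $N$. Whether a class is nef, big or pseudo effective does not depend on the model on which it is viewed.

Write $\alpha\le\beta$ if $\beta-\alpha$ is pseudo effective. For a big class $D$, and a class $H$ which is ample on some model, set
\begin{align*}
\cN(D)&=\{N\in N^1(\cX)\mid N\mbox{ is nef and }N\le D\},\\
\tau(D;H)&=\max\{t\mid tH\le D\}=\sup\{t\mid \vol(D-tH)>0\}.
\end{align*}
The threshold $\tau(D;H)$ is finite and positive.

\begin{Lemma}\label{LemTau}
Let $D,D'\in N^1(X)$ be big and let $\lambda>0$. If $\lambda\tau(D';H)\le\tau(D;H)$ for every very ample divisor $H$ on every model, then $\lambda\cN(D')\subset\cN(D)$.
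\end{Lemma}

\begin{proof}
For $Y\in I(X)$, the convex set $\cN(D')\cap N^1(Y)$ contains all sufficiently small ample classes, so its rational interior points are dense in it. Such a point is $tH$ with $H$ very ample and $t\le\tau(D';H)$. By hypothesis $\lambda tH$ lies in $\cN(D)\cap N^1(Y)$, which is closed.
\end{proof}

\subsection{Positive intersection products}
The space $L^p(\cX)$ consists of the $p$-linear forms on $N^1(\cX)$, with the topology of pointwise convergence. It is ordered by its pseudo effective cone, a closed cone whose elements are nonnegative on nef classes \cite[Section 3]{C1}. For big classes $\alpha_1,\ldots,\alpha_p$, the positive product $\langle\alpha_1\cdots\alpha_p\rangle\in L^{d-p}(\cX)$ is the least upper bound of the products $N_1\cdots N_p$ with $N_j\in\cN(\alpha_j)$, and it is constructed as a limit of such products (\cite[Section 2]{BFJ}, \cite[Definition 4.4 and Proposition 4.12]{C1}). In particular, for $D$ big and $B_2,\ldots,B_d$ nef,
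\begin{equation}\label{eqPos}
\begin{aligned}
\langle D\rangle(B_2,\ldots,B_d)&=\sup\{(N\cdot B_2\cdots B_d)\mid N\in\cN(D)\},\\
\langle\alpha_1\cdots\alpha_d\rangle&=\sup\{(N_1\cdots N_d)\mid N_j\in\cN(\alpha_j)\}.
\end{aligned}
\end{equation}
Fujita's approximation theorem, valid over any field by \cite[Section 5]{C1}, says that for $D$ big
\begin{equation}\label{eqFuj}
\vol(D)=\langle D^d\rangle=\sup\{(N^d)\mid N\in\cN(D)\}.
\end{equation}

\subsection{Extension of the ground field}
Fix an uncountable algebraically closed field $K\supset k$ and an irreducible component $\overline X$ of $X_K$, with its reduced structure. For $Y\in I(X)$, exactly one reduced component $\overline Y$ of $Y_K$ dominates $\overline X$, and $\overline Y\in I(\overline X)$. Write $\alpha\mapsto\overline\alpha$ for the pullback $N^1(Y)\to N^1(\overline Y)$. The next lemma is well known.

\begin{Lemma}\label{LemField}
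There is a constant $c>0$ such that $\vol(\overline\alpha)=c\vol(\alpha)$ for all $\alpha\in N^1(\cX)$. Hence $\alpha\mapsto\overline\alpha$ preserves bigness and thresholds.
\end{Lemma}

\begin{proof}
Fix $Y$. We have $\overline Y=Y'\times_{k'}K$ for a finite extension $k'$ of $k$ and a subvariety $Y'$ of $Y_{k'}$. The projection $g:Y'\to Y$ is finite and surjective, say of degree $r$. The sheaves $g_*\cO_{Y'}$ and $\cO_Y^r$ are torsion free of rank $r$. Intersecting them inside $k(Y)^r$ gives a common subsheaf with both quotients supported in dimension less than $d$. So for a line bundle $L$ on $Y$,
\begin{align*}
[k':k]\dim_K\Gamma(\overline Y,\overline L^n)&=\dim_k\Gamma(Y,g_*\cO_{Y'}\otimes L^n)\\
&=r\dim_k\Gamma(Y,L^n)+O(n^{d-1}).
\end{align*}
By homogeneity and continuity, the formula holds on $N^1(Y)$ with $c=r/[k':k]$. Evaluating it on a big class from $X$ shows that $c$ is independent of $Y$.
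\end{proof}

\subsection{Convex bodies}\label{SubConv}
A convex body is a compact convex set $P\subset\RR^d$ with nonempty interior. Let $|P|$ be its Lebesgue measure, and let its width $w(P)$ be the length of its projection to the first coordinate axis. The Brunn--Minkowski theorem \cite[Theorem 7.1.1]{S} states that convex bodies satisfy
$$
|P+Q|^{\frac1d}\ge|P|^{\frac1d}+|Q|^{\frac1d},
$$
with equality only if $P$ is a translate of $\lambda Q$, where $\lambda=(|P|/|Q|)^{1/d}$.

Let $Z$ be a $d$-dimensional projective variety over $K$. An admissible flag is a chain of subvarieties $Z=Z_0\supset Z_1\supset\cdots\supset Z_d=\{p\}$, with $Z_i$ of codimension $i$ and nonsingular at $p$. Taking successive orders of vanishing along the flag attaches a vector $\nu(\sigma)\in\NN^d$ to each nonzero section $\sigma$ of a line bundle $L$. Its first coordinate is ${\rm ord}_{Z_1}(\sigma)$. The pairs $(\nu(\sigma),L)$ span a closed convex cone in $\RR^d\times N^1(Z)$. The fibre of this cone over a big class $\alpha$ is the Okounkov body $\Delta(\alpha)$. By \cite[Theorems 2.3 and 4.5]{LM} it is a convex body, and
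\begin{equation}\label{eqOk}
d!\,|\Delta(\alpha)|=\vol(\alpha),\qquad \Delta(\alpha)+t\Delta(\beta)\subset\Delta(\alpha+t\beta)
\end{equation}
for big real classes $\alpha,\beta$ and $t>0$.

If a model $f:Z'\to Z$ is an isomorphism over a neighborhood of $p$, then the flag lifts to $Z'$ and $\nu(f^*\sigma)=\nu(\sigma)$. So $\Delta(\alpha)\subset\Delta(f^*\alpha)$. These bodies have the same measure, and therefore coincide.

\section{A theorem on widths}\label{SecWidth}

\begin{Lemma}\label{LemWidth}
In the setting of Subsection \ref{SubConv}, assume that the subvariety $Z_1$ is a very ample Cartier divisor $E$. Then $w(\Delta(\alpha))=\tau(\alpha;E)$ for every big $\alpha\in N^1(Z)$.
\end{Lemma}

\begin{proof}
As $E$ is integral, a section of $L$ of order $a$ along $E$ comes from a section of $L(-aE)$. So the conditions $x_1\ge0$ and $x_1E\le\beta$ hold for the generators $(x,\beta)$ of the cone, and hence on the whole cone. This gives $w(\Delta(\alpha))\le\tau(\alpha;E)$.

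The bundle $\cO_Z(E)$ has sections of orders $0$ and $1$ along $E$, so $w(\Delta(E))\ge1$. If $0<t<\tau(\alpha;E)$, then $\alpha-tE$ is big, and by (\ref{eqOk}) the body $\Delta(\alpha)$ contains a translate of $t\Delta(E)$. Thus $w(\Delta(\alpha))\ge t$.
\end{proof}

From now on $D_1$ and $D_2$ are big $\RR$-Cartier divisors on the $k$-variety $X$. For $t>0$ put
$$
m(t)=\sup\{((N_1+tN_2)^d)\mid N_1\in\cN(D_1),\ N_2\in\cN(D_2)\}.
$$
Since $N_1+tN_2\in\cN(D_1+tD_2)$, and by the binomial formula and (\ref{eqPos}), we have the two bounds
\begin{equation}\label{eqm}
m(t)\le\vol(D_1+tD_2),\qquad m(t)\le\sum_{i=0}^d\binom di s_{d-i}\,t^i.
\end{equation}

\begin{Theorem}\label{ThmWidth}
Let $d\ge2$ and let $H$ be a very ample divisor on a model $Y$. There are convex bodies $\Delta_1,\Delta_2\subset\RR^d$ such that, for $i=1,2$ and all $t>0$,
$$
|\Delta_i|=\vol(D_i),\qquad w(\Delta_i)=\tau(D_i;H),\qquad |\Delta_1+t\Delta_2|\le m(t).
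$$
\end{Theorem}

\begin{proof}
By (\ref{eqFuj}) there are big classes $N_{i,n}\in\cN(D_i)$, $n\ge2$, with $\vol(N_{i,n})\to\vol(D_i)$. After multiplying $N_{i,n}$ by $1-\frac1n$, we may assume that $D_i-N_{i,n}$ is big. Let $Y_n$ be a model dominating $Y$ which carries $N_{1,n}$ and $N_{2,n}$. Let $U_n\subset\overline Y$ be a dense open set over which $\overline Y_n\to\overline Y$ is an isomorphism.

By Bertini's theorem \cite[Theorem 3.4.10 and Corollary 3.4.14]{FOV}, a general member of the very ample system $|\overline H|$ is integral. Only countably many prime divisors are disjoint from some $U_n$. As $K$ is uncountable, we can choose an integral $E\in|\overline H|$ meeting every $U_n$, and then a nonsingular closed point $p$ of $E$ lying in every $U_n$. Since $E$ is Cartier, $\overline Y$ is also nonsingular at $p$. Complete $\overline Y\supset E\ni p$ to an admissible flag.

This flag lifts to every $\overline Y_n$. So a big class $\alpha$ on any of the $Y_n$ has a well defined body $\Delta(\overline\alpha)$. Rescale the last coordinate of $\RR^d$ by $d!/c$, with $c$ as in Lemma \ref{LemField}. This preserves widths and the inclusion in (\ref{eqOk}), and now $|\Delta(\overline\alpha)|=\vol(\alpha)$. The bodies $\Delta_i=\Delta(\overline D_i)$ have the required measures, and they have the required widths by Lemmas \ref{LemWidth} and \ref{LemField}.

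Since $D_i-N_{i,n}$ is big, (\ref{eqOk}) shows that $\Delta_i$ contains a translate $C_{i,n}$ of $\Delta(\overline N_{i,n})$. It also shows that
$$
|C_{1,n}+tC_{2,n}|\le\vol(N_{1,n}+tN_{2,n})\le m(t).
$$
By Blaschke's selection theorem we may assume that $C_{i,n}$ converges in the Hausdorff metric to a compact convex subset of $\Delta_i$. Measure and Minkowski sum are continuous on compact convex sets \cite[Section 1.8]{S}. So the limit has measure $|\Delta_i|$ and must be $\Delta_i$. Letting $n\to\infty$ gives $|\Delta_1+t\Delta_2|\le m(t)$.
\end{proof}

\section{The Minkowski equality}\label{SecMink}

\begin{Lemma}\label{LemSum}
If $\cN(D_1)=\lambda\cN(D_2)$ with $\lambda>0$, then $\cN(D_1+D_2)\subset(1+\lambda)\cN(D_2)$.
\end{Lemma}

\begin{proof}
Let $H$ be very ample on a model, and put $a=\tau(D_2;H)$ and $b=\tau(D_1+D_2;H)$. By Lemma \ref{LemTau}, it is enough to prove that $b\le(1+\lambda)a$.

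The hypothesis gives $\lambda aH\le D_1$. For small $\epsilon>0$ the class $\lambda aH+\epsilon D_1$ is ample, so it belongs to $(1+\epsilon)\cN(D_1)$. Using the hypothesis again, we get
$$
\lambda aH+\epsilon D_1\le(1+\epsilon)\lambda D_2.
$$
Add $\epsilon D_2$ to both sides. Since $bH\le D_1+D_2$, we obtain
$$
(\lambda a+\epsilon b)H\le(\lambda+\epsilon\lambda+\epsilon)D_2.
$$
By the definition of $a$, this means that $\lambda a+\epsilon b\le(\lambda+\epsilon\lambda+\epsilon)a$. Hence $b\le(1+\lambda)a$.
\end{proof}

\begin{Lemma}\label{LemSwap}
If $\langle D_1\rangle\ge\mu\langle D_2\rangle$ with $\mu>0$, then $s_{i+1}\ge\mu s_i$ for $0\le i<d$. If $\langle D_1\rangle=\mu\langle D_2\rangle$, then $s_i=\mu^is_0$ for all $i$.
\end{Lemma}

\begin{proof}
Let $B$ run over the $(d-1)$-tuples made of $i$ classes from $\cN(D_1)$ and $d-1-i$ classes from $\cN(D_2)$. By (\ref{eqPos}), we have $s_{i+1}=\sup_B\langle D_1\rangle(B)$ and $s_i=\sup_B\langle D_2\rangle(B)$. Both statements follow.
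\end{proof}

The following theorem contains Theorem \ref{Main}.

\begin{Theorem}\label{ThmMain}
Put $v_i=\vol(D_i)^{1/d}$ and $\lambda=v_1/v_2$. Then $\vol(D_1+D_2)\ge m(1)\ge(v_1+v_2)^d$, and the following conditions are equivalent.
\begin{enumerate}
\item[a)] $\vol(D_1+D_2)=(v_1+v_2)^d$.
\item[b)] $m(1)=(v_1+v_2)^d$.
\item[c)] $\cN(D_1)=\lambda\cN(D_2)$.
\item[d)] $\langle D_1\rangle$ and $\langle D_2\rangle$ are proportional in $L^{d-1}(\cX)$.
\end{enumerate}
When they hold, $\langle D_1\rangle=\lambda\langle D_2\rangle$.
\end{Theorem}

\begin{proof}
If $d=1$, the degree identifies $N^1(\cX)$ with $\RR$, and all four conditions hold. Assume that $d\ge2$. For each very ample $H$ on a model, the bodies of Theorem \ref{ThmWidth} satisfy
\begin{equation}\label{eqChain}
\vol(D_1+D_2)\ge m(1)\ge|\Delta_1+\Delta_2|\ge(v_1+v_2)^d,
\end{equation}
by (\ref{eqm}) and the Brunn--Minkowski inequality. This proves the stated inequalities, and also that a) implies b).

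Suppose that b) holds. Then the last inequality in (\ref{eqChain}) is an equality, so $\Delta_1$ is a translate of $\lambda\Delta_2$. Comparing widths gives $\tau(D_1;H)=\lambda\tau(D_2;H)$. Since $H$ is arbitrary, Lemma \ref{LemTau}, applied in both directions, gives c).

Suppose that c) holds. By Lemma \ref{LemSum} and (\ref{eqFuj}),
$$
\vol(D_1+D_2)\le(1+\lambda)^d\vol(D_2)=(v_1+v_2)^d,
$$
which gives a). Taking least upper bounds in c) gives $\langle D_1\rangle=\lambda\langle D_2\rangle$, and so d).

Finally, suppose that d) holds. Both forms are positive on ample classes, so $\langle D_1\rangle=\mu\langle D_2\rangle$ with $\mu>0$. Then $s_i=\mu^is_0$ by Lemma \ref{LemSwap}. As $s_d=v_1^d$ and $s_0=v_2^d$, we have $\mu=\lambda$. The second bound in (\ref{eqm}) now reads $m(1)\le(1+\lambda)^ds_0=(v_1+v_2)^d$, which gives b).
\end{proof}

\begin{Remark}\label{RemBH}
Let $k$ be uncountable and algebraically closed, and let $d\ge 2$. The question of \cite{BH} has the following answer: the Okounkov bodies of $D_1$ and $D_2$ are translates of each other, for all admissible flags on all models, if and only if $\langle D_1\rangle=\langle D_2\rangle$. Indeed, if they are translates, then $\cN(D_1)=\cN(D_2)$ by Bertini's theorem and Lemmas \ref{LemWidth} and \ref{LemTau}. Conversely, if $\langle D_1\rangle=\langle D_2\rangle$, then a) holds with $\lambda=1$. By (\ref{eqOk}), the two bodies of any flag then have equal measure and give equality in the Brunn--Minkowski inequality.
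\end{Remark}

\section{The Khovanskii--Teissier and Diskant inequalities}\label{SecFurther}

\begin{proof}[Proof of Theorem \ref{Equalities}]
The numbers $s_i$ are positive by (\ref{eqPos}). They satisfy the Khovanskii--Teissier inequalities $s_i^2\ge s_{i-1}s_{i+1}$ \cite[Theorem 6.6]{C1}, so the sequence $\log s_i$ is concave. A concave sequence lies on or above the chord joining its endpoints, and it is affine as soon as it meets that chord at an interior index. Hence each of 1)--4) says that $\log s_i$ is affine in $i$. In the notation of Theorem \ref{ThmMain}, this means that $s_i=\lambda^is_0$ for all $i$.

In that case $m(1)\le(v_1+v_2)^d$ by (\ref{eqm}), so 6) holds by Theorem \ref{ThmMain}. Conversely, 6) makes $\log s_i$ affine by Lemma \ref{LemSwap}. Conditions 5) and 6) are equivalent by Theorem \ref{Main}.
\end{proof}

For Theorem \ref{Diskant} we replace the Brunn--Minkowski theorem by Diskant's inequality for convex bodies (\cite{Di}, \cite[Section 7.2]{S}), which we now state. Let $P,Q\subset\RR^d$ be convex bodies, with $d\ge2$. Define $V$ by $|P+tQ|=|P|+dVt+O(t^2)$ as $t\to0^+$, and let $\rho$ be the largest number such that $P$ contains a translate of $\rho Q$. Then $V^d\ge|P|^{d-1}|Q|$ and
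\begin{equation}\label{eqDis}
\rho\,|Q|^{\frac1{d-1}}\ge\phi\big(V^{\frac1{d-1}}\big),\quad\mbox{where }\ \phi(x)=x-\big(x^d-|P|\,|Q|^{\frac1{d-1}}\big)^{\frac1d}.
\end{equation}
On the positive half line where the expression under the root is nonnegative, $\phi$ is positive, and differentiation shows that it is decreasing.

\begin{proof}[Proof of Theorem \ref{Diskant}]
Let $H$ be very ample on a model, and take $P=\Delta_1$ and $Q=\Delta_2$ from Theorem \ref{ThmWidth}. Then $|P|=s_d$ and $|Q|=s_0$, so $\phi$ does not depend on $H$. By (\ref{eqm}) we have $|P+tQ|\le s_d+ds_{d-1}t+O(t^2)$, and hence $V\le s_{d-1}$. From (\ref{eqDis}) we get
$$
\frac{\tau(D_1;H)}{\tau(D_2;H)}=\frac{w(P)}{w(Q)}\ge\rho\ge\mu,\quad\mbox{where }\ \mu=s_0^{-\frac1{d-1}}\,\phi\big(s_{d-1}^{\frac1{d-1}}\big).
$$
Lemma \ref{LemTau} gives $\mu\cN(D_2)\subset\cN(D_1)$. Therefore $\langle D_1\rangle\ge\mu\langle D_2\rangle$, and so $s\ge\mu>0$. The inequality $s\ge\mu$ can be written as
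$$
\Big(s_{d-1}^{\frac d{d-1}}-s_d\,s_0^{\frac1{d-1}}\Big)^{\frac1d}\ge s_{d-1}^{\frac1{d-1}}-s\,s_0^{\frac1{d-1}}.
$$
The right side is nonnegative, because $s_{d-1}\ge s^{d-1}s_0$ by Lemma \ref{LemSwap}. Raising both sides to the power $d$ finishes the proof.
\end{proof}

\end{document}
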